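\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Lifespan of the Hartree Approximation in a Mean-field Limit for Fermions with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dG}{d\Gamma}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
We ask for how long the Hartree equations approximate, in trace norm, $N$ fermions with Coulomb interaction and coupling constant $N^{-2/3}$. The only assumption on the initial orbitals is $\sum_j\|\nabla^s\varphi_j\|^2=O(N)$. For $s=4$, a theorem of Petrat covers times of order $\log\log N$. We prove two results for every $s\ge1$. First, the approximation holds up to times $N^\theta$ for all $\theta<\frac13-\frac3{8s+2}$. Second, there are Slater determinants for which it fails before time $N^{1/3-c/s}$. Thus no assumption of this type suffices to reach the semiclassical time scale $N^{1/3}$, and the loss in the exponent is exactly of order $1/s$.
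\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 35Q55, 81Q05, 82C10

\section{Introduction}

Let $\psi^t\in L^2(\RRR^{3N})$ be a normalized antisymmetric solution to
\begin{equation}\label{Schr}
i\partial_t\psi^t=\Big(-\sum_{j=1}^N\Delta_j+N^{-2/3}\sum_{i<j}v(x_i-x_j)\Big)\psi^t,\qquad v(x)=\pm|x|^{-1},
\end{equation}
and let $\gamma_{\psi^t}$ be its reduced one-particle density matrix, normalized to trace one. If $\psi^0$ is close to a Slater determinant $\bigwedge\varphi_j^0$, one compares $\gamma_{\psi^t}$ with $\gamma_{\wedge\varphi_j^t}=N^{-1}\sum_j|\varphi_j^t\ra\la\varphi_j^t|$. Here the orbitals solve the Hartree equations
\begin{equation}\label{Hartree}
i\partial_t\varphi_j^t=\big(-\Delta+N^{-2/3}v*\rho^t\big)\varphi_j^t,\qquad \rho^t=\sum_{j=1}^N|\varphi_j^t|^2,
\end{equation}
which are globally well-posed in $H^1$ \cite{CG}. We consider orthonormal initial orbitals with
\begin{equation}\label{ass}
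\sum_{j=1}^N\big\||\nabla|^s\varphi_j^0\big\|^2\le AN.
\end{equation}
For $s=1$ this just says that the kinetic energy is extensive. For $s=4$, Petrat \cite{Pe} proved
\begin{equation}\label{Petrat}
\|\gamma_{\psi^t}-\gamma_{\wedge\varphi_j^t}\|_{\tr}\le Ce^{e^{Ct}}\Big(\|\gamma_{\psi^0}-\gamma_{\wedge\varphi_j^0}\|_{\tr}^{1/2}+N^{-1/2}\Big).
\end{equation}
He suggested that the double exponential can be improved. He also asked about times of order $N^{1/3}$, on which the forces start to act at leading order, and for which he proposed to use semiclassical initial data.

In this article we study how far \eqref{ass} alone can take us. Let $\Theta(s)$ be the supremum of all $\theta$ such that, for each $A$, the left-hand side of \eqref{Petrat} tends to zero uniformly over $0\le t\le N^\theta$ and over all Slater determinants $\psi^0=\bigwedge\varphi_j^0$ satisfying \eqref{ass}. We show that, with a universal $c>0$,
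\begin{equation}\label{twosided}
\frac cs\le\frac13-\Theta(s)\le\frac3{8s+2}\qquad\text{for all }s\ge1.
\end{equation}

The heuristics are as follows. By the Pauli principle, particles with momentum below $K$ have density $O(K^3)$. They cannot amplify fluctuations of the mean field before their plasma time $N^{1/3}K^{-3/2}$. Assumption \eqref{ass} allows $NK^{-2s}$ faster particles. For $K=N^{C/s}$ these are too few to matter. For $K=N^{c/s}$ they can form a dense beam whose field makes a small group of slow particles chaotic. This group amplifies a tiny fluctuation until it changes the phases of a positive fraction of all orbitals.

We close with the related literature. Hartree-Fock dynamics with Coulomb interaction was derived in \cite{FK} for the coupling $1/N$. In the present scaling, \cite{PP} treats milder singularities. The work \cite{BBPPT} treats the Coulomb case with $s=1$, with rate $N^{-1/6}$ and for times of order $\log N$. On the time scale $N^{1/3}$, Hartree-Fock dynamics was derived in \cite{BPS} for regular interactions and semiclassical data; see \cite{FPS} for extended systems. The Coulomb result \cite{PRSS} is conditional on commutator bounds along the evolution. For smooth mixed states with Coulomb interaction, \cite{CLS} reaches times $t\ll N^{1/6}$ in our units. A strongly coupled regime with regular interactions is treated in \cite{HMP}.

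Our proofs use several known ideas. Fluctuations are measured in the Coulomb norm, as in \cite{Lo,Se,GP}. The potential is decomposed in the manner of \cite{FL}, as was done in \cite{BBPPT,PRSS}, and commutators are estimated with wave packets \cite{CF}. The amplifier in the counterexample is a variant of the standard map \cite{Ch}.

\section{Main Results}

Both theorems hold for either sign of $v$.

\begin{theorem}\label{thm1}
Let $s\ge1$, $A>0$ and $0<\theta<\theta_s:=\frac13-\frac3{8s+2}$. Let $\psi^t$ solve \eqref{Schr} with normalized antisymmetric $\psi^0\in L^2(\RRR^{3N})$. Let $\varphi_j^t$ solve \eqref{Hartree} with orthonormal initial conditions satisfying \eqref{ass}. Then there is $C=C(s,A,\theta)$ such that for $0\le t\le N^\theta$,
\begin{equation}\label{main1}
\|\gamma_{\psi^t}-\gamma_{\wedge\varphi_j^t}\|_{\tr}\le C\Big(N^{1/3}\|\gamma_{\psi^0}-\gamma_{\wedge\varphi_j^0}\|_{\tr}^{1/2}+tN^{-\theta_s}\log N+N^{-1/5}\Big).
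\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Under the assumption of \cite{Pe} we have $\theta_4=25/102$. Extensive kinetic energy alone gives $\theta_1=1/30$. No density bound or semiclassical structure is assumed, and $\psi^0$ may have infinite energy.
\item The improvement concerns the time range and the hypothesis. For bounded times and $s\ge4$, \eqref{Petrat} is the sharper estimate.
\end{enumerate}

\begin{theorem}\label{thm2}
There is a universal $c>0$ with the following property. For every $s\ge1$ there is $c_s>0$ such that, for all large $N$, there are orthonormal $\varphi_1^0,\ldots,\varphi_N^0$ satisfying \eqref{ass} with $A=1$, and a time $0\le t\le N^{1/3-c/s}$, for which the solutions to \eqref{Schr} and \eqref{Hartree} with $\psi^0=\bigwedge\varphi_j^0$ satisfy
\[
\|\gamma_{\psi^t}-\gamma_{\wedge\varphi_j^t}\|_{\tr}\ge c_s.
\]
\end{theorem}

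\noindent\textbf{Remarks.}
\begin{enumerate}\setcounter{enumi}{2}
\item The two theorems give \eqref{twosided}. We do not determine the exact value of $\Theta(s)$.
\item In the counterexample, a small fraction of the particles has a density that grows with $N$. Theorem~\ref{thm2} shows that results on the time scale $N^{1/3}$ need an assumption beyond \eqref{ass}. It does not exclude such results for data of bounded density.
\end{enumerate}

\section{Proofs}

\noindent\textbf{Notation.} Throughout, $N$ is large, $\lambda=N^{-2/3}$, and $C,c>0$ are independent of $N$. We write $\omega^t=N\gamma_{\wedge\varphi_j^t}$, $\rho_B(x)=B(x,x)$, $\dG(B)=\sum_jB_j$, $\Pi_K=1(|\nabla|\le K)$ and $Q_K=1-\Pi_K$. For $x\in\RRR^3$, $\la x\ra=(1+x^2)^{1/2}$. For an operator, $\la\cdot\ra_\psi$ is its expectation value. On antisymmetric functions we have $\|\dG(B)\|\le\|B\|_{\tr}$ and
\begin{align}
\|\dG(E^*F)\psi\|^2&\le\|\dG(E^*E)\|\,\la\dG(F^*F)\ra_\psi,\label{CS}\\
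\|\dG(B^*)\psi\|^2&\le\|\dG(B)\psi\|^2+\la\dG(BB^*)\ra_\psi.\label{adj}
\end{align}
We often apply such bounds with the position of one particle held fixed. The Birman-Solomyak inequality \cite[Theorem~4.5]{Si} states that $\|f(x)g(-i\nabla)\|_{\tr}\le C\|f\|_{\ell^1L^2}\|g\|_{\ell^1L^2}$, where the $L^2$ norms on unit cubes are summed. By scaling, it gives
\begin{equation}\label{BS}
\|f\,\Pi_{CK}\|_{\tr}\le C'K\qquad\text{if }|f(x)|\le|x-z|^{-1}\la K(x-z)\ra^{-4}\text{ for some }z.
\end{equation}

\subsection{Propagation Estimates}

\begin{lemma}\label{tails}
For $\varepsilon,m>0$ there is $C$ such that, for $K\ge1$ and $|t|K\le N^{1/3-\varepsilon}$,
\begin{align*}
\|\dG(Q_{CK})\psi^t\|&\le C\|\dG(Q_K)\psi^0\|+CN^{1/3},\\
\tr Q_{CK}\omega^t&\le C\tr Q_K\omega^0+N^{-m}.
\end{align*}
The second bound holds for every finite-energy solution to $i\partial_t\omega=[-\Delta+\lambda v*\rho_\omega,\omega]$ with $0\le\omega\le1$ and $\tr\omega\le N$.
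\end{lemma}

\begin{proof}
Put $Q=Q_K$, $\Pi=\Pi_K$ and $\NN=\dG(Q)$. Let $\zeta$ be a smooth Fourier multiplier with $Q_{11K}\le\zeta\le Q_{10K}$, and let $\bar\zeta=1-\zeta$. Split $v=v_<+v_>$ smoothly and radially into frequencies $\le4K$ and $\ge3K$. Then \eqref{BS} applies to $v_>$, and $|\nabla v_<|\le CK^2w$ with $w=\la Kx\ra^{-2}$.

With $S=Q_{6K}\Pi_{15K}$, Schur's test gives
\[
\pm i[v_<(\cdot-z),\zeta]\le CK\,Sw(\cdot-z)S.
\]
Splitting $w$ at $K|x|=N^{1/3}$ shows $\|\dG(\Pi_{15K}w\Pi_{15K})\|\le CN^{1/3}$. We use $w_{ij}\le2\Pi_iw_{ij}\Pi_i+2Q_iw_{ij}Q_i$, and sum over $i$ in the first term and over $j$ in the second. This gives $\sum_{i\ne j}S_jw_{ij}S_j\le CN^{1/3}\NN$, and hence
\[
\pm i\Big[\sum_{i<j}v_{<,ij},\dG(\zeta)\Big]\le CKN^{1/3}\NN.
\]

The operator $[v_{>,12},\bar\zeta_1+\bar\zeta_2]$ vanishes between two factors $\Pi_1\Pi_2$. Inserting $1=\Pi+Q$, we can therefore write it as a sum of terms in which one particle carries a factor $Q$ and the other a factor $\Pi$ or $\bar\zeta$. Summing over the latter particle with \eqref{BS}, we get
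\[
\Big|\Big\la\psi',\Big[\sum_{i<j}v_{>,ij},\dG(\zeta)\Big]\psi\Big\ra\Big|\le CKN^{1/2}\big(\|\NN^{1/2}\psi'\|\|\psi\|+\|\psi'\|\|\NN^{1/2}\psi\|\big).
\]
Both commutators change $\NN$ by at most two. We decompose into eigenspaces of $\NN$ and use $(N\NN)^{1/2}\le N^{1/3}\NN+N^{2/3}$ to obtain
\begin{equation}\label{tail1}
\big|\partial_t\|\dG(\zeta)\psi^t\|\big|\le CKN^{-1/3}\big(\|\NN\psi^t\|+N^{1/3}\big).
\end{equation}

For the Hartree equation let $n=\tr Q\omega$. We have $|\partial_t\tr\zeta\omega|=\lambda|\int\varrho\,(v*\rho_\omega)|$, where $\varrho$ is the density of $\bar\zeta\omega\zeta-\zeta\omega\bar\zeta$. Since $\rho_\omega\le2\rho_{\Pi\omega\Pi}+2\rho_{Q\omega Q}$, the part $v_<$ contributes at most $C\lambda KN^{1/3}n$, as above. For $v_>$ we use $v_>*\rho_{\Pi\omega\Pi}=0$ together with
\[
\|v_>\|_1\le CK^{-2},\qquad\|\varrho\|_2+\|\rho_{\Pi\omega Q}\|_2\le CK^{3/2}n^{1/2},\qquad\|v_>*\varrho\|_\infty\le CK.
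\]
These bound its contribution by $C\lambda Kn$. Thus $|\partial_t\tr\zeta\omega|\le CKN^{-1/3}n$.

Now iterate this inequality and \eqref{tail1} over the thresholds $11^jK$. Each step gains a factor $CN^{-\varepsilon}$, and the trivial bound is $N$. So a number of steps depending only on $m$ and $\varepsilon$ suffices.
\end{proof}

\begin{lemma}\label{lin}
Let $U=U(t,\tau)$, $|t-\tau|\le T$, be the propagator of $-\Delta+V^t$. Assume that $V^t$ is real, has frequencies $\le K$, and satisfies $T\|\nabla V^t\|_\infty\le CN^{-\varepsilon}K$. Then $U$ is uniformly bounded in the norm $\|\la\nabla/K\ra^4\cdot\|$. Moreover, $\|Q_{C_mK'}U\Pi_{K'}\|\le N^{-m}$ for $K'\ge K$, where $C_m$ depends only on $m$ and $\varepsilon$.
\end{lemma}

\begin{proof}
The first claim follows from $T\|\nabla^jV\|_\infty\le CK^j$ and Gronwall's inequality. For a smooth multiplier $Q_{(j+2)K'}\le\zeta\le Q_{(j+1)K'}$ with $j\ge1$, we have $[V,\zeta]=[V,\zeta]Q_{jK'}$ and $T\|[V,\zeta]\|\le CN^{-\varepsilon}$. Iterating Duhamel's formula gives the second claim.
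\end{proof}

\subsection{Commutator Estimates}

Fix a real radial Schwartz function $\chi$ with frequencies $\le1/2$, such that $u=\chi^2$ has integral one. Put $u_{b,c}=u((\cdot-c)/b)$, and define $\chi_{b,c}$ in the same way. For two scales $a,b$ we write $\int_c=\int dc/b^3$ and $\int_d=\int dd/a^3$. Norms of families indexed by $c$ or $d$ are $L^2$ norms for these measures.

\begin{lemma}\label{packets}
In the setting of Lemma~\ref{lin}, assume also $K,T\ge1$ and $\|\nabla^2V^t\|_\infty\le T^{-2}$. Let $a,b\ge1/K$ with $ab\ge T$, and let $\Pi=\Pi_{CK}$. Then the kernel $\|\Pi[u_{b,c},U^*u_{a,d}U]\Pi\|_{\tr}$ defines an operator $L^2_c\to L^2_d$ of norm at most $C'TK^3(ab)^{1/2}$.
\end{lemma}

\begin{proof}
We prove the claim with the outer factors replaced by $M$ and $M^*$, where $\|M\la\nabla/K\ra^4\|\le C$. By Lemma~\ref{lin} we may then conjugate with $U$ and assume $b\le a$. Put $\sigma=\min(b,T^{1/2})$, so that $T/\sigma\le a$.

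Along a classical trajectory $(X,\Xi)$ consider the six operators
\[
\mathbf a=\big(\sigma(x-X)/T,\ \sigma(-i\nabla-\Xi)\big),
\]
and set $\|f\|_{(k)}=\sum_{|\alpha|\le k}\|\mathbf a^\alpha f\|$. The Heisenberg derivative $\dot{\mathbf a}$ equals $T^{-1}$ times a bounded matrix function of $x$ times $\mathbf a$. Also $\|[\mathbf a_i,\dot{\mathbf a}_j]\|\le C/T$. Hence $U$ and $U^*$ are bounded in $\|\cdot\|_{(k)}$ for $k\le2$.

For $z=(X,\xi)$ let $e_z=\sigma^{-3/2}\chi_{\sigma,X}e^{i\xi x}$, so that $\|Me_z\|\le C\la\xi/K\ra^{-4}$. Let $Y$ be the position at time $t$ of the trajectory that passes through $z$ at time $\tau$. The commutator in the lemma is $B-B^*$ with $B=[\chi_{b,c},U^*u_{a,d}U]\chi_{b,c}$, and
\[
\|MBM^*\|_{\tr}\le C\int\|Be_z\|\la\xi/K\ra^{-4}dz.
\]
Put $e=\chi_{b,c}e_z$, $f=\chi_{b,c}-\chi_{b,c}(X)$, $g_d=u_{a,d}-u_{a,d}(Y)$ and $m_c=\la(c-X)/b\ra^{-4}$. Then $Be_z=fU^*g_dUe-U^*g_dUfe$. With $y=(x-Y)/a$ we have
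\[
\|e\|_{(2)}\le Cm_c,\quad\|fe\|_{(2)}\le C\frac\sigma bm_c,\quad\int_d\Big\la\frac{d-Y}a\Big\ra^4|g_d(x)|^2\le C(|y|^2+|y|^4).
\]
Each factor $y$ equals $T/(\sigma a)$ times a component of $\mathbf a$. We claim that
\begin{equation}\label{wp}
\Big(\int_d\la(d-Y)/a\ra^4\|Be_z\|^2\Big)^{1/2}\le C\frac T{ab}m_c.
\end{equation}
For the term $U^*g_dUfe$ this is now immediate. In the other term we split $g_d$ smoothly at $|y|\approx1$. For the inner part we use $\|fF\|\le C(\sigma/b)\|F\|_{(1)}$, which gives the factor $(\sigma/b)\,T/(\sigma a)$. For the outer part we use $|f|\le C$, which gives $(T/\sigma a)^2\le T/(ab)$. This proves \eqref{wp}.

The momentum changes by at most $K$ along a trajectory. So Liouville's theorem gives $\int\la\xi/K\ra^{-4}\la(d-Y)/a\ra^{-4}dz\le C(aK)^3$. Also $\int\la\xi/K\ra^{-4}m_c\,dz\le C(bK)^3$. Cauchy-Schwarz, first in $c$ and $d$ and then in $z$, bounds the operator norm by $CT(ab)^{-1}(abK^2)^{3/2}$.
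\end{proof}

For $ab<T$ we use only the Pauli principle. For $\nu\ge1$, call a family $R_c=E_c^*F_c$ \emph{$\nu$-local} if
\[
\|E_c\|\le C,\qquad\int_cE_c^*E_c\le C,\qquad\min(N,\tr E_c^*E_c)\le C\nu,
\]
and the same holds for $F_c$. The operators $E_c$ and $F_c$ may map into any Hilbert space. Cauchy-Schwarz and \eqref{CS} give, for antisymmetric $\Phi_c$ and normalized antisymmetric $\psi$,
\begin{equation}\label{loc}
N\Big\|\int_cR_{c,1}\Phi_c\Big\|^2\le C\nu\|\Phi\|^2,\qquad\int_c\|\dG(R_c)\psi\|^2\le C\nu N.
\end{equation}
If $\int_dS_d^*S_d\le C$ and $\int_dS_d'^*S_d'\le C$, then $\int_dS_d^*R_cS_d'$ is again $\nu$-local.

\begin{lemma}\label{order}
Let $R_c$ be $\nu$-local, and let $S_d$ and $A_d=A_d^*$ be $\nu'$-local. Let $X_c=\dG(B_c)-x_c$ and $Y_d=\dG(A_d)-y_d$ be self-adjoint, with scalars $x_c,y_d$. Assume that in commutators with $A_d$ and $R_cS_d$ one can replace $B_c$ by a $\nu$-local family. Put $Z=\dG(R_cS_d)$. Then the integrals $\int_c\int_d$ of $\la X_cZY_d\ra_\psi$ and of $\la Y_dZX_c\ra_\psi$ are both bounded in modulus by
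\[
C(\nu\nu')^{1/2}\big(\|X\psi\|+N^{1/2}\big)\big(\|Y\psi\|+N^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The first integral equals $N\la\int_cR_{c,1}^*X_c\psi,\int_dS_{d,1}Y_d\psi\ra$, so \eqref{loc} applies. Next,
\[
YZX-XZY=X[Y,Z]+Y[Z,X]+[Y,X]Z.
\]
The operator $\int_d[Y,Z]$ is $\dG$ of a $\nu$-local family, so the first term gives at most $C\|X\psi\|(\nu N)^{1/2}$. In the same way the second gives at most $C\|Y\psi\|(\nu'N)^{1/2}$. By \eqref{CS} and \eqref{adj}, both $Z\psi$ and $[X,Y]\psi$ have squared norm at most $CN\min(\nu,\nu')$ in $L^2_{c,d}$. This bounds the third term.
\end{proof}

\subsection{Proof of Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $T=N^\theta$, $\varepsilon=\theta_s-\theta$, $K_0=N^{1/(4s+1)}$, and $n_*=NK_0^{-2s}\ge N^{1/2}$.

\step{Fast particles.} Let $\delta=\|\gamma_{\psi^0}-\gamma_{\wedge\varphi_j^0}\|_{\tr}$. We may assume $\delta\le N^{-2/3}$. With $p=\omega^0$ and $q=1-p$ we have $\la\dG(q)\ra_{\psi^0}\le N\delta$. We project $\psi^0$ onto $\{\dG(q)\le N^{1/2}\}$ and normalize. This changes $\psi^t$ by at most $CN^{1/4}\delta^{1/2}$ in norm, and it does not increase $\la\dG(q)\ra_{\psi^0}$.

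Split $Q_{K_0}$ into its four blocks with respect to $p$ and $q$. Then \eqref{ass}, \eqref{CS} and \eqref{adj} give $\|\dG(Q_{K_0})\psi^0\|\le Cn_*$. By Lemma~\ref{tails} there is $K=CK_0$ such that, with $Q=Q_K$ and $\NN=\dG(Q)$,
\begin{equation}\label{fast}
\|\NN\psi^t\|+\tr Q\omega^t\le Cn_*\qquad(0\le t\le T).
\end{equation}
Now let $\int_cB_c^*B_c\le C$. Applying \eqref{CS} on the eigenspaces of $\NN$, for $\psi^t$ and for $\bigwedge\varphi_j^t$, gives
\begin{equation}\label{fast2}
\int_c\|\dG(QB_cQ)\psi^t\|^2+\int_c|\tr QB_cQ\omega^t|^2\le Cn_*^2.
\end{equation}

\step{The functional.} By scaling, there is a constant $c_0$ with
\[
v(x-y)=c_0\int_0^\infty\frac{db}{b^2}\int_cu_{b,c}(x)u_{b,c}(y).
\]
Let $v_S$ be the part $b<1/K$, to which \eqref{BS} applies. Let $v_M$ be the part $b\in I=[1/K,N^{10}]$. The rest is bounded by $CN^{-10}$. It contributes $O(N^{-1})$ to all estimates below and is omitted.

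Let $P=C_0K$ with a large constant $C_0$. Let $L$ be a smooth multiplier with $\Pi_P\le L\le\Pi_{2P}$, and let $\Pi=\Pi_{4P}$. We use the propagator $U$ of the reference potential $V^t=\lambda v_M*\rho_{L\omega^tL}$. Since $\rho_{L\omega L}\le CK^3$ and $TK^{3/2}\le CN^{1/3-\varepsilon}$,
\[
\|\nabla V\|_\infty\le C\lambda N^{1/3}K^2,\qquad\|\nabla^2V\|_\infty\le C\lambda K^3\log N\le T^{-2}.
\]
Thus Lemmas~\ref{lin} and \ref{packets} apply. For $a,b\in I$ and $0\le\tau\le t\le T$ set
\begin{align*}
G_d&=U(t,\tau)^*u_{a,d}U(t,\tau),&A_d&=LG_dL,\\
Y_d&=\dG(A_d)-\tr A_d\omega^\tau,&X_c&=\dG(u_{b,c})-\tr Lu_{b,c}L\omega^\tau.
\end{align*}
Let $\nu_a=\min(N,(aK)^3)$, and note that $\nu_a\le aN^{2/3}K$. By Lemma~\ref{lin}, $\Pi G_d\Pi$ and $A_d$ are $\nu_a$-local. The families $\Pi u_{b,c}\Pi$ and $bK[u_{b,c},L]$ are $\nu_b$-local. For the latter, Schur's test lets us factor out $\Pi\la(x-c)/b\ra^{-2}$ on the left and its adjoint on the right.

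Define
\[
\FF=K^{1/2}n_*+\sup_{a,\tau,t}a^{-1/2}\|Y\psi^\tau\|,\qquad\Lambda=\lambda TK^3+\lambda N^{1/3}K^{3/2}.
\]
Then $\FF<\infty$ and $T\Lambda\le CN^{-\varepsilon}$. The operator $u_{b,c}-Lu_{b,c}L$ carries a factor $Q$ on both sides. So \eqref{fast2} and the case $t=\tau$ of the supremum give
\begin{equation}\label{XY}
\|X\psi^\tau\|+N^{1/2}\le Cb^{1/2}\FF,\qquad\|Y\psi^\tau\|+N^{1/2}\le Ca^{1/2}\FF.
\end{equation}

At $\tau=0$ we split $A_d=A_dq+qA_dp+pA_dp$. For the first two parts we use \eqref{CS} and \eqref{adj}. The operator $\tr pA_dp-\dG(pA_dp)$ lies between $0$ and $C\nu_a$, and its integral over $d$ is at most $N-\dG(p)=\dG(q)$. Therefore
\begin{equation}\label{init}
a^{-1}\|Y\psi^0\|^2\le Ca^{-1}(\nu_aN\delta+N)\le CK(N^{5/3}\delta+N).
\end{equation}

Up to a scalar, $\lambda\sum_{i<j}v_{M,ij}-\dG(V)$ equals $\frac{\lambda c_0}2\int_I\frac{db}{b^2}\int_cX_c^2$. Hence
\[
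\partial_\tau\|Y\psi^\tau\|^2=2\operatorname{Re}\int_d\la Y_d\psi^\tau,(R_1+R_2+R_3+R_4)\psi^\tau\ra,
\]
where, with $J_d=i[V,L]G_dL+iLG_d[V,L]$ and $V_H=\lambda v*\rho^\tau$,
\begin{align*}
R_1&=\dG(J_d)-\tr J_d\omega,&R_2&=\frac{i\lambda c_0}2\int_I\frac{db}{b^2}\int_c[X_c^2,Y_d],\\
R_3&=i\lambda\Big[\sum_{i<j}v_{S,ij},Y_d\Big],&R_4&=-i\tr\big([V_H-V,A_d]\omega\big).
\end{align*}
We show that each term contributes at most $Ca\Lambda\FF^2\log N$.

\step{Control of $R_1$.} We have $\|[V,L]\|\le C\lambda N^{1/3}K$, and $[V,L]$ carries a factor $Q_{P/2}$ on both sides. For large $C_0$, Lemma~\ref{lin} shows that $J_d-QJ_dQ$ is a sum of terms $Eu_{a,d}F$ with $\|E\|\|F\|\le N^{-10}$. So \eqref{fast2} gives $\|R_1\psi\|\le C\Lambda n_*$, which suffices.

\step{Control of $R_2$.} Write
\[
[X_c^2,Y_d]=2\dG([u_{b,c},A_d])X_c+\dG([u_{b,c},[u_{b,c},A_d]]).
\]
After integration over $c$, the double commutator is $\nu_a$-local. It contributes at most $C\lambda K(N\nu_a)^{1/2}\|Y\psi\|\le Ca\Lambda\FF^2$. For the first term it suffices to show
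\begin{equation}\label{key}
\lambda\Big|\int_c\int_d\la Y_d\psi,\dG([u_{b,c},A_d])X_c\psi\ra\Big|\le C\Lambda ab\,\FF^2.
\end{equation}
If $ab\le T$, we replace $u_{b,c}$ by $\Pi u_{b,c}\Pi$ inside the commutator. Then \eqref{key} follows from Lemma~\ref{order}, from \eqref{XY}, and from $(\nu_a\nu_b)^{1/2}\le TK^3(ab)^{1/2}$. If $ab>T$, we expand
\[
[u_{b,c},A_d]=L[u_{b,c},G_d]L+[u_{b,c},L]\Pi G_dL+LG_d\Pi[u_{b,c},L].
\]
Lemma~\ref{packets} handles the first summand. Lemma~\ref{order} handles the other two, because $(\nu_a\nu_b)^{1/2}/(bK)\le N^{1/3}K(ab)^{1/2}$.

\step{Control of $R_3$.} Let $W_j=\lambda\sum_{i\ne j}v_{S,ij}$. We first show
\begin{equation}\label{UV}
N^{1/2}\|\Pi_1W_1\psi\|+\lambda\|\Pi(v_S*\rho)\omega\|_{\HS}\le C\lambda Kn_*.
\end{equation}
By \eqref{BS}, the terms of $W_1$ in which particle $i$ carries a factor $1-Q$ add up to an operator of norm at most $C\lambda K$. For a vector $\Phi$ with $\NN\Phi=n\Phi$, Cauchy-Schwarz gives
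\[
\Big\|\Pi_1\sum_{i\ge2}Q_iv_{S,1i}Q_i\Phi\Big\|^2\le n\sum_{i\ge2}\|\Pi_1v_{S,1i}Q_i\Phi\|^2\le\frac{Cn^2}N\|\Pi v_S\|_{\HS}^2\|\Phi\|^2.
\]
The operator on the left changes $\NN$ by at most one, so we can sum over $n$ and use \eqref{fast}. For the second term in \eqref{UV}, split $\rho=\rho_{\omega-Q\omega Q}+\rho_{Q\omega Q}$. The first part generates a potential bounded by $CK$. The second part contributes at most $\lambda\|\Pi v_S\|_{\HS}\tr Q\omega$.

With $Z_d=\sum_jA_{d,j}W_j$ we have $R_3=i(Z_d^*-Z_d)$. Its contribution is at most
\[
4\Big|\int_d\la Y_d\psi,Z_d\psi\ra\Big|+2\Big|\int_d\la[Z_d,Y_d]\ra_\psi\Big|.
\]
By \eqref{loc} and \eqref{UV}, the first term is at most $C\nu_a^{1/2}\|Y\psi\|\lambda Kn_*\le Ca\Lambda\FF^2$. In the second term, $\la[Z_d,Y_d]\ra_\psi$ is $\lambda N(N-1)$ times the expectation of
\[
A_{d,1}v_{S,12}A_{d,1}+A_{d,1}v_{S,12}A_{d,2}-A_{d,1}^2v_{S,12}-A_{d,1}A_{d,2}v_{S,12}.
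\]
Since $\int_dA_d^2\le C\Pi$, the first three summands give at most $C\lambda NK$ by \eqref{BS}. For the second summand we first apply Cauchy-Schwarz with weight $|v_S|$. For the last one we use
\[
\Big\|\int_dA_{d,1}A_{d,2}\psi\Big\|^2\le C\int_d\la A_{d,1}A_{d,2}\ra_\psi\le\frac{C\nu_a}N,\qquad\|\Pi_1v_{S,12}\psi\|^2\le\frac{CK^2}N.
\]
The total is at most $C\lambda NK\nu_a^{1/2}\le Ca\Lambda\FF^2$.

\step{Control of $R_4$.} We have $V_H-V=\lambda v_S*\rho+\lambda c_0\int_I\frac{db}{b^2}\int_cr_cu_{b,c}$, with scalars $r_c$ that satisfy $\|r\|\le Cn_*$ by \eqref{fast2}. The first part is controlled by \eqref{loc} and \eqref{UV}. The second gives the expression in \eqref{key}, with $Y_d\psi$ and $X_c\psi$ replaced by $\la Y_d\ra_\psi\bigwedge\varphi_j$ and $r_c\bigwedge\varphi_j$. The same bound holds. Since the coefficients are now scalars, \eqref{loc} can be used in place of Lemma~\ref{order}.

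\step{Conclusion.} We integrate in $\tau$. Since $T\Lambda\log N\to0$, \eqref{init} gives
\[
\FF\le CK^{1/2}(N^{5/6}\delta^{1/2}+n_*).
\]
Let $\widetilde W=\lambda\sum_{i\ge2}v_{1i}-V_1=W_1+\lambda c_0\int_I\frac{db}{b^2}\int_cu_{b,c}(x_1)\big(X_c-u_{b,c}(x_1)\big)$. By \eqref{loc}, \eqref{XY} and \eqref{UV},
\[
\|L_1\widetilde W\psi^\tau\|+N^{-1/2}\|L(V_H-V)\omega^\tau\|_{\HS}\le CN^{-5/6}K^{1/2}\FF\log N=:\mathcal E.
\]
Let $H'$ be the Hamiltonian of particles $2,\ldots,N$. Then
\[
i\partial_tL_1\psi^t=(-\Delta_1+V_1+H')L_1\psi^t+\big(L_1\widetilde W+[L,V]_1\big)\psi^t.
\]
Moreover, $\|(1-L_1)\psi^t\|+T\|[L,V]_1\psi^t\|\le C(n_*/N)^{1/2}\le CN^{-1/5}$. Duhamel's formula and a partial trace now give, with $U=U(t,0)$,
\[
\|\gamma_{\psi^t}-U\gamma_{\psi^0}U^*\|_{\tr}\le C(t\mathcal E+N^{-1/5}).
\]
The same argument for the vector $N^{-1/2}(\varphi_j^t)_j$ gives this bound for $\gamma_{\wedge\varphi_j^t}$. Finally, $TK\log N\le CN^{1/3}$ and $N^{-5/6}Kn_*\le CN^{-\theta_s}$. This proves \eqref{main1}.
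\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We construct two Slater determinants whose overlap tends to one, but whose Hartree evolutions separate in trace norm. Since \eqref{Schr} is unitary, the approximation must fail for one of them. Symbols defined in the previous proof are now reassigned.

\step{Step 1: Scaling.} Let $C_1$ and $C_2$ be large universal integers. Put $J=\lceil C_1s\rceil$ and $n=10^4C_2J$. For a large parameter $\kappa$ set
\[
\ell=\kappa^{10^4},\quad P=\ell^J,\quad R=\ell^{100}P,\quad h=\kappa^{-3n}=P^{-3C_2},\quad g=\ell P^{-3},\quad\eta=h^{8/5}.
\]
We fix $\kappa$ by the condition $M:=g(2\pi h)^3N=\ell^{-10}P^3$. We write $a\preceq b$ for $a\le\ell^Cb$. The exponents in $\ell^C$ and $P^C$ are always independent of $s$, $C_1$ and $C_2$, whereas multiplicative constants may depend on $s$. Thus $\ell^C$ is a small power of $P$, and $P^C$ is a small power of $h^{-1}$.

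We measure length in units $r=2(2\pi)^3ghN^{2/3}$ and time in units $hr^2/2\simeq\ell^{-9}N^{1/3}$. Put $p=-ih\nabla$ and $\Omega=g\omega$. From now on $\rho_A(x)=(2\pi h)^3A(x,x)$ and $\|A\|_q^q=(2\pi h)^3\tr|A|^q$. The Hartree equation becomes
\begin{equation}\label{sc}
ih\partial_t\Omega=[p^2/2+v*\rho_\Omega,\Omega].
\end{equation}
The original momentum is $p/(hr)\simeq\ell^{19/3}p/P$. We work on the interval $[t_0,\ell]$ with $t_0=-2n-1$. Its length in the original units is at most $C\ell^{-8}N^{1/3}\le N^{1/3-c/s}$.

\step{Step 2: The data.} Let $\beta=10^{-4}/n$. Let $w$ be smooth and $1$-periodic with $w''=-1$ on $[\beta,1-\beta]$. For integers $-2n\le i<2n$ define functions of $x_\perp=(x_1,x_2)$ by
\[
\Phi_{-2n}=\kappa^3x_1,\qquad\Phi_i=\begin{cases}x_2^2-x_1^2,&i>-2n\text{ even},\\ \kappa^{-39}w(\kappa^{20}x_1)\mp\kappa\|w''\|_\infty x_2^2,&i\text{ odd}.\end{cases}
\]
Then $\mp\Delta\Phi_i\ge0$. Cut $\Phi_i$ off smoothly between the radii $2$ and $3$, and apply $\mp\Delta/4\pi$. Then add a large smooth radial function supported in $1\le|x_\perp|\le4$. This gives $m_i\ge0$ with $\|m_i\|_\infty\le C\kappa^3$, $C$ and $C\kappa$ in the three cases. By Newton's theorem, an infinite cylinder with density $m_i$ generates the field $\nabla\Phi_i$ on $|x_\perp|\le1$.

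Let $\vartheta\ge0$ be a mollifier supported in $|t|\le\kappa^{-100}$. Put $m(t,\cdot)=\sum_i\vartheta(t-i)m_i$ and $a(t)=\|m(t,\cdot)\|_\infty$. With a smooth probability density $\phi$ on the unit ball, define the \emph{beam}
\[
f_\bb(t,x,\xi)=m\Big(t-\frac{x_3}{\xi_3},\,x_\perp-\frac{x_3}{\xi_3}\xi_\perp\Big)\,P^{-3}\phi\Big(\frac{\xi-\ell Pe_3}P\Big).
\]
It solves the free transport equation. Its mass is at most $C\kappa^3\ell P$, and $f_\bb=o(g)$. It is supported in $|x|\preceq P$. For fixed $x$, its $\xi$-support has volume $\preceq P^3\la x\ra^{-2}$, and $|\nabla_\xi f_\bb|\preceq g\la x\ra/P$. Let $\rho^0=\int f_\bb\,d\xi\preceq\la x\ra^{-2}$ and $V^0=v*\rho^0$. Then
\begin{gather}
|\nabla V^0|\preceq\la x\ra^{-1},\qquad\|\nabla V^0\|_2\preceq P^{1/2},\label{V0a}\\
\|\rho^0\|_\infty+\|\nabla V^0\|_\infty\le Ca(t)+P^{-1/3},\label{V0b}\\
\Big|\nabla^j\Big(V^0-\sum_i\vartheta(t-i)\Phi_i\Big)\Big|\le\ell^{-1/3}\qquad(|x|\le1,\ j=1,2).\label{V0c}
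\end{gather}
To see the last two bounds, view $\rho^0$ as an average over $\xi$ of straight tubes, each tilted by $O(1/\ell)$. For \eqref{V0b}, split at $|x_3|=\ell P^{1/2}$. On the inner part the time delay is $O(P^{-1/2})$, and on the outer part the density is $\preceq\min(P^{-1},|x|^{-2})$. For \eqref{V0c}, split at $|x_3|=\ell^{1/2}$ and compare with the infinite cylinder. Both parts give an error of at most $C\ell^{-1/2}\|m\|_{C^2}$.

Let $S=\{z\in\RRR^6:|z|\le\kappa^{-2}\}$. Let $\varsigma:S\to[0,1]$ be continuous; it will be chosen in Step~5, and all estimates are uniform in it. The \emph{core} and the \emph{shell} are
\[
f_\cc=\frac gP\,\varsigma1_S,\qquad f_\sh=\frac g4\,1\big(R\le|x|\le2R,\ |\xi|\le c_1hN^{1/3}/R\big).
\]
Let $\Op f=(2\pi h)^{-3}\int f(z)|e_z\ra\la e_z|dz$, where $e_z$ are the Gaussian coherent states of width $h^{1/2}$. For a large constant $m_0$, let $\Omega=\Omega_\bb+\Omega_\cc+\Omega_\sh$ solve \eqref{sc} with
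\[
\Omega_\bullet(0)=\big(\Op f_\bullet|_{t=0}-N^{-m_0}\big)_+.
\]
Each component evolves in the common potential. Let $\Omega'$ be the solution that coincides with $\Omega$ at time $t_0$, except that $\Omega_\bb'(t_0)=(1+\eta)\Omega_\bb(t_0)$. We write $\Omega_\inn=\Omega_\bb+\Omega_\cc$, and $V_\bullet$ for the potential generated by $\Omega_\bullet$. The symbol $\delta$ denotes primed minus unprimed quantities.

We call an error \emph{negligible} if it can be made smaller than any given power of $N^{-1}$ by increasing $m_0$ and the constants in cutoffs. Such errors are omitted. An example is the truncation of $\Op f_\bullet$.

Jensen's inequality gives $\tr(\Op f)^\alpha\le(2\pi h)^{-3}\int\la e_z,(\Op f)e_z\ra^\alpha dz$ for $0<\alpha<1$. Taking $\alpha=1/\log N$, we see that the rank of $\Omega_\bullet$ is at most $Ch^{-3}$ times the volume of the unit neighborhood of $\operatorname{supp}f_\bullet$. For the beam this is $\preceq P^4h^{-3}$. We fix $c_1$ so small that the three ranks add up to at most $N$. The mass of the shell is then comparable to $M$.

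\step{Step 3: Localization and the shell.} All Sobolev norms of the orbitals are bounded by powers of $N$. For $H^1$ this follows from energy conservation. For $j\ge2$, the Hardy and Sobolev inequalities bound the time derivative of the $H^j$ norms by a polynomial in the $H^{j-1}$ norms.

Lemma~\ref{tails} with $K\simeq\ell^{22/3}$ shows that all momenta satisfy $|p|\le C\ell P$. Now use nested spatial cutoffs varying on the scale $c\ell^3P$. As in Lemma~\ref{lin}, each application of Duhamel's formula gains a factor $C/\ell$. It follows that $\Omega_\inn$ stays in $|x|\le\ell^3P$ and $\Omega_\sh$ stays in $R/2\le|x|\le3R$. The same holds for $\Omega'$.

Let $\|F\|_\OL$ be the best constant in $\|F(X')-F(X)\|\le\|F\|_\OL\|X'-X\|$, where $X$ and $X'$ are triples of commuting self-adjoint operators. By \cite[Theorem~5.1]{NP}, $\|F\|_\OL\le Ck\|F\|_\infty$ if $F$ has frequencies $\le k$. For our potentials, all but $O(\log N)$ dyadic frequencies are negligible. Hence
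\begin{equation}\label{OL}
\|G\|_\OL\le C\log N\,\|\nabla G\|_\infty,\qquad\|\nabla G\|_\OL\le C\log N\,\|\Delta G\|_\infty.
\end{equation}

For a self-adjoint $A$ with momenta $\le C\ell P$, let $\mathfrak n(A)$ be the supremum of $b^{-3}\|\chi_{b,y}A\|_1$ over $y$ and $b\ge ch/(\ell P)$. The Birman-Solomyak inequality and duality give
\begin{equation}\label{dens}
\mathfrak n(A)\le C(\ell P)^2\||p|A\|,\qquad\|\rho_A\|_q\preceq P^{3-3/q}\|A\|_q\quad(q=1,2,\infty).
\end{equation}
Let $U,U'$ be unitaries with $\|U'^*xU'-U^*xU\|\le D$. Assume that $UAU^*$ and $U'AU'^*$ have momenta $\le C\ell P$ and satisfy $\mathfrak n\le\mathfrak n_0$. Then the difference $\varrho$ of their densities obeys
\begin{equation}\label{resp}
\|\nabla v*\varrho\|_\infty\le CD\mathfrak n_0\log N,\qquad\|\nabla v*\varrho\|_2\le CD(\mathfrak n_0\|A\|_1)^{1/2}\log N.
\end{equation}
Indeed, writing $u=\chi^2$ and using $\|\chi_{b,y}\|_\OL\le C/b$, we get $|\int u_{b,y}\varrho|\le CDb^2\mathfrak n_0$. So the dyadic piece $\varrho_k$ of frequency $k$ satisfies $\|\varrho_k\|_\infty\le CkD\mathfrak n_0$. By duality and \cite{NP}, also $\|\varrho_k\|_1\le CkD\|A\|_1$. Summing over $k$ gives \eqref{resp}.

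Let $\zeta$ be smooth, with $\zeta=0$ for $|x|\le R/4$ and $\zeta=1$ for $|x|\ge R/3$. By localization, the shell evolves in the potential $V_\sh+\zeta V_\inn$, and $|\nabla^j(\zeta V_\inn)|\le C\ell^2PR^{-1-j}$. Consider $y=g^{-1/2}\||p|\Omega_\sh^{1/2}\|$, which is at most $\ell^{-100}P$ at time zero. It grows at most at the rate $\|\nabla(V_\sh+\zeta V_\inn)\|_\infty$. As long as $y\le\ell^{-50}P$, the inequality $\Omega_\sh\le gy^2|p|^{-2}$ gives
\[
\|\rho_\sh\|_\infty\le C\ell^{-98},\qquad\|\nabla V_\sh\|_\infty\le C\|\rho_\sh\|_\infty^{2/3}M^{1/3}\le\ell^{-65}P.
\]
So the bound on $y$ persists, and $\mathfrak n(\Omega_\sh)\le C\ell^{-47}$.

Compare two such shell evolutions that agree at one time and have external potentials $E$ and $E'$. By \eqref{OL} and the Heisenberg equations, their position operators differ by at most $C\ell^2\sup\|\nabla(\delta E+\delta V_\sh)\|_\infty$. Then \eqref{resp} yields
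\begin{equation}\label{shell}
\sup\|\nabla\delta V_\sh\|_\infty\le\ell^{-40}\sup\|\nabla\delta E\|_\infty,
\end{equation}
where the suprema are taken over the elapsed time.

We first compare with the isolated shell. It is rotation invariant and exerts no force on $|x|<R/2$. So \eqref{shell} shows $|\nabla V_\sh|\le1/P$ there. The inner part evolves in the potential
\[
V:=V_\inn+\bar V,\qquad\bar V=(1-\zeta)\big(V_\sh-V_\sh(t,0)\big),
\]
and $|\nabla^j\bar V|\le CP^{-1}R^{1-j}$ by harmonicity. Next we compare $\Omega$ with $\Omega'$. Since $\delta V_\inn$ is harmonic for $|x|>\ell^3P$, \eqref{shell} gives
\begin{equation}\label{shell2}
\|\nabla\delta\bar V(t)\|_2+R^{3/2}\|\nabla\delta\bar V(t)\|_\infty\le\sup_{\tau\le t}\|\nabla\delta V_\inn(\tau)\|_2.
\end{equation}

From now on $U$ and $U'$ are the propagators for $V$ and $V'$. By \eqref{dens}, $\|\nabla V_\inn\|_\infty\preceq P^{1/3}$, and likewise for $V_\inn'$. So by Lemma~\ref{lin}, both propagators preserve the bound $|p|\le C\ell P$, up to a change of the constant.

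\step{Step 4: The beam.} Let $B(t)$ be the free evolution of $\Op f_\bb(0)$. It is the quantization of $f_\bb(t)$ with the freely evolved Gaussian. For the potentials $G$ considered below,
\begin{align*}
h^{-1}\|[V^0,B]\|&\preceq g/P,&h^{-1}\|[G,B]\|&\preceq g\|\nabla G\|_\infty,\\
h^{-1}\|[G,B]\|_2&\preceq P^{-5/2}\|\nabla G\|_2,&h^{-1}\|[G,B]\|_1&\preceq P^{-1/2}\|\nabla G\|_2.
\end{align*}
For the first bound, the symbol of $[V^0,B]/ih$ is $\nabla V^0\cdot\nabla_\xi f_\bb+O(h^{1/2}P^C)$, and we use \eqref{V0a}. The second follows from \eqref{OL} and $\|[x,B]\|\le h\|\nabla_\xi f_\bb\|_\infty$. For the third, write $G(x)-G(y)$ as a line integral and apply Plancherel's theorem in $x-y$. This gives the constant $\sup_x\|\nabla_\xi f_\bb\|_{L^2_\xi}+O(h^{1/2}P^C)\preceq P^{-5/2}$. The fourth follows from the third and the rank bound of Step~2.

We combine these bounds with \eqref{dens} and with
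\[
\|\nabla v*\varrho\|_2\le C\|\varrho\|_1^{2/3}\|\varrho\|_2^{1/3},\qquad\|\nabla v*\varrho\|_\infty\le C\|\varrho\|_\infty^{1/3}\|\varrho\|_2^{2/3}.
\]
The potential $W_G$ generated by $U[G,B]U^*/ih$, or by its primed version, then satisfies
\begin{equation}\label{WG}
\|\nabla W_G\|_2\preceq P^{-2/3}\|\nabla G\|_2,\qquad\|\nabla W_G\|_\infty\preceq\Big(\frac{\|[G,B]\|}{gh}\Big)^{1/3}\Big(\frac{\|\nabla G\|_2}P\Big)^{2/3}.
\end{equation}

Duhamel's formula reads
\[
\sigma(t):=\Omega_\bb(t)-B(t)=\int_0^tU(t,\tau)A(\tau)U(t,\tau)^*d\tau,\qquad A=[V,B]/ih.
\]
The core has mass at most $1$ and density $\preceq1/P$. So \eqref{V0a} and the first bound in \eqref{WG} give $\sup_t\|\nabla V\|_2\preceq P^{1/2}$. For $e=\sup_t\|\nabla(V-V^0)\|_\infty$, the second bound gives $e\preceq(P^{-1}+e)^{1/3}P^{-1/3}$. Therefore
\begin{equation}\label{back}
e+\|\nabla(V-V^0)\|_\OL\preceq P^{-1/2},\qquad\|A\|\preceq gP^{-1/2},\qquad\|A\|_1\preceq1.
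\end{equation}

Let $X(t,\tau)=U(t,\tau)^*xU(t,\tau)$. Let $D(t)$ be the supremum of $\|\delta X(t',\tau)\|+\|\partial_{t'}\delta X(t',\tau)\|$ over $t_0\le\tau\le t'\le t$. Put $\|G\|_*=\|\nabla G\|_2+\|\nabla G\|_\infty$. Starting Duhamel's formula at $t_0$, we find
\[
\frac{\Omega_\bb'}{1+\eta}-\Omega_\bb=\delta\big(U\sigma(t_0)U^*\big)+\int_{t_0}^t\delta\big(UAU^*\big)d\tau+\frac1{ih}\int_{t_0}^tU'[\delta V,B]U'^*d\tau.
\]
In the first two terms $\delta$ acts only on the propagators. We apply \eqref{resp} to these two terms and to the core, and \eqref{WG} to the last term. This gives
\[
\|\delta V_\inn-\eta V_\bb\|_*\preceq P^{-1/4}D(t)+P^{-2/3}\sup_{\tau\le t}\|\delta V\|_*.
\]
With \eqref{shell2} and $\|V_\bb\|_*\preceq P^{1/2}$, we can absorb the last term and conclude
\begin{equation}\label{dV}
\|\nabla(\delta V-\eta V^0)(t)\|_\infty\le P^{-1/7}(D(t)+\eta).
\end{equation}

\step{Step 5: Amplification in the core.} The Heisenberg equations give
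\begin{equation}\label{Heis}
\partial_t^2\delta X=-\big(\nabla V(X')-\nabla V(X)\big)-\nabla\delta V(X').
\end{equation}
By \eqref{V0b}, \eqref{OL} and \eqref{back}, $\|\nabla V\|_\OL\le C(a(t)+P^{-1/3})\log N$. We integrate pulse by pulse, using \eqref{dV}. The first pulse produces $D\le C\eta\kappa^3$. Each odd pulse multiplies the bound by $C\kappa\log N$, and each even pulse by $C\log N$. Let $j(t)$ be the number of odd pulses that have begun at time $t$. Then
\begin{equation}\label{upper}
D(t)\le\eta\kappa^{4+j(t)}\quad(t\le2n),\qquad D(\ell)\le\ell^2D_*,\qquad D_*:=\eta\kappa^{2n}=h^{14/15}.
\end{equation}

Let $X_z(t)$ be the classical trajectory for $V$ that passes through $z$ at time $0$. Put $\tilde e_z=U(t_0,0)e_z$ and $X=X(t,t_0)$. Only $n$ odd pulses lie on each side of time $0$; this is why the data were prescribed at that time. The same integration therefore gives
\[
\|(X-X_z)\tilde e_z\|+\|(X'-X_z)\tilde e_z\|\le h^{1/2}\kappa^n\ell^3\le h^{1/7}.
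\]
Put $d_z(t)=\la\tilde e_z,\delta X\,\tilde e_z\ra$. From $e^{ikX'}-e^{ikX}=\int_0^1e^{i\alpha kX'}ik\cdot\delta X\,e^{i(1-\alpha)kX}d\alpha$ we obtain
\begin{equation}\label{Taylor}
\la\tilde e_z,(F(X')-F(X))\tilde e_z\ra=\nabla F(X_z)\cdot d_z+O\big(h^{1/7}D(t)\|k^2\hat F\|_1\big).
\end{equation}

We now choose $\varsigma$. Let $\mathcal L(t)$ be the linear flow from time $0$ generated by the quadratic parts of the pulses. In the variables $(x_2,\xi_2)$, and for pulses of zero width, the transfer matrix between consecutive odd pulses is $\left(\begin{smallmatrix}-1&0\\-2&-1\end{smallmatrix}\right)$. An odd pulse acts as $\left(\begin{smallmatrix}1&0\\O(\kappa)&1\end{smallmatrix}\right)$. All products of these matrices are $O(\kappa)$, and the finite width changes each factor by $O(\kappa^{-98})$. Hence $\|\mathcal L^{\pm1}\|\le C\kappa$, and the other two blocks of $\mathcal L^{\pm1}$ are bounded.

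By \eqref{V0c} and \eqref{back}, the remaining force on the unit ball has time integral $O(\kappa^{-19})$ over $|t|\le2n-\frac12$. So for these times the classical flow maps $S$ into $\mathcal L(t)(2S)$. In particular, the trajectories from $S$ lie in the unit ball during all pulses. By Liouville's theorem, for each odd $i$, the set of $z\in S$ with $\operatorname{dist}(\kappa^{20}X_{z,1}(i),\mathbb Z)\le3\beta$ has measure at most $2^6\cdot7\beta|S|$.

Let $0\le\varpi\le1$ be continuous and $1$-periodic. Choose it equal to $0$ on $[-2\beta,2\beta]$ and to $1$ on $[3\beta,1-3\beta]$. For fixed $N$, the map
\[
\varsigma\mapsto\Big(z\mapsto\prod_{i\text{ odd}}\varpi\big(\kappa^{20}X_{z,1}(i)\big)\Big)
\]
is continuous on $C(S,[0,1])$, by continuous dependence for \eqref{sc}. Its range is equicontinuous. We let $\varsigma$ be a fixed point, which exists by Schauder's theorem. Then $\int\varsigma\ge|S|/2$. If $\varsigma(z)>0$, then $\partial_1^2\Phi_i(X_z)=-\kappa$ throughout every odd pulse.

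For such $z$ let $y=-d_{z,1}$. We take the expectation of \eqref{Heis} and use \eqref{V0c}, \eqref{back}, \eqref{dV}, and \eqref{Taylor} with $F=\partial_1V^0$. The result is
\[
\ddot y=\Big(\kappa\sum_{i\text{ odd}}\vartheta(t-i)+2\sum_{i>-2n\text{ even}}\vartheta(t-i)\Big)y+\eta\kappa^3\vartheta(t+2n)+\mathcal R,
\]
with $y(t_0)=\dot y(t_0)=0$. Here $|\mathcal R|\le C\eta\sum_i\vartheta(t-i)+C\ell^{-1/3}(D+\eta)$ for $t\le2n$, and $|\mathcal R|\le P^{-1/8}(D+\eta)$ afterwards.

All coefficients are nonnegative, so the main source contributes at least $c\ell\eta\kappa^{2n+3}$ to $y(\ell)$. By \eqref{upper}, $\mathcal R$ contributes at most $C\ell\eta\kappa^{2n}(1+\ell^{-1/3}\kappa^5)$. Thus
\begin{equation}\label{lower}
-d_{z,1}(\ell)\ge D_*\qquad\text{whenever }\varsigma(z)>0.
\end{equation}

\step{Step 6: The phase of the shell.} Let $F$ be smooth, with its first five derivatives and $F$ itself bounded by $P^C$ on $|x|\le2\ell^3P$. Cutting $F$ off and using \eqref{Taylor}, we get
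\begin{equation}\label{test}
\int F\,\delta\rho_\inn(t)=\int\big(f_\bb(0,z)+f_\cc(z)\big)\nabla F(X_z(t))\cdot d_z(t)\,dz+O(h^{1/7}P^CD_*).
\end{equation}
We take $t=\ell$ and the harmonic polynomial
\[
F(x)=x_1\operatorname{Re}\Big(1-\frac{x_3+ix_2}{\ell^2P}\Big)^{10J}.
\]
Since $\|\nabla V\|_\infty\preceq1$, the trajectories of the beam end within distance $C\ell P$ of $\ell^2Pe_3$. There $|\nabla F|\le CP^{-10}$. On the trajectories of the core, $\nabla F=e_1+O(1/P)$. So \eqref{lower} gives $|\int F\,\delta\rho_\inn(\ell)|\ge P^{-4}D_*$.

Let $\mu$ be the maximum of $|\delta V_\inn(t,x)|$ over $t\in[t_0,\ell]$ and $|x|\ge R/4$, and let it be attained at time $t_*$. The multipole moments of degree $j$ of $\delta\rho_\inn$ are bounded by $C_jR^{j+1}\mu$. Hence $P^{-4}D_*\le C\mu R^2(R/\ell^2P)^{10J}$, that is,
\[
\mu\ge P^{-C}D_*.
\]

Truncate the multipole expansion of $\delta V_\inn$ at degree $C'J$, with $C'$ large. By \eqref{upper}, the remainder and $R$ times its gradient are $o(\mu)$ on $|x|\ge R/4$. The truncated expansions form a space of fixed dimension, on which all norms are equivalent after scaling by $R$. It follows that $R|\nabla\delta V_\inn|\le C\mu$ on $|x|\ge R/4$ at all times. It also follows that the mean of $|\delta V_\inn(t_*)|^2$ over $R\le|x|\le2R$ is at least $c\mu^2$.

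Since $\delta\rho_\sh$ has integral zero and is supported in $|x|\le3R$, \eqref{shell} gives
\[
\|\delta V_\sh\|_\infty\le CR\|\nabla\delta V_\sh\|_\infty=o(\mu).
\]
Choose an interval $[t_1,t_2]\subset[t_0,\ell]$ that contains $t_*$ and has length $h/\mu\le P^Ch^{1/15}$. Applying \eqref{test} to $F=v(x-\cdot)$, we find on this interval, for $|x|\ge R/4$,
\[
|\delta V_\inn(t,x)-\delta V_\inn(t_*,x)|\le P^CD_*(|t-t_*|+h^{1/7})=o(\mu).
\]

Write $\Omega(t)/g=\sum_{j=1}^N|\phi_j(t)\ra\la\phi_j(t)|$. Here the $\phi_j$ are multiples of the eigenfunctions of the three components, padded with zeros and evolved in the full Hartree potential. Define $\phi_j'$ in the same way, with $\phi_j'(t_0)=(1+\eta)^{1/2}\phi_j(t_0)$ for the beam and $\phi_j'(t_0)=\phi_j(t_0)$ otherwise.

Put $\alpha=\zeta\,\delta V_\inn(t_*)/\mu$, so that $|\alpha|\le1$ and $|\nabla\alpha|\le C/R$. By Duhamel's formula, the primed evolution of the shell orbitals from $t_1$ to $t_2$ equals the unprimed one followed by $e^{-i\alpha}$. The error is $o(N^{1/2})$ in $\ell^2(L^2)$. The shell particles move by at most $C\ell^2P=o(R)$ in the mean, so
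\[
\sum_{\text{shell}}\|(e^{-i\alpha}-1)\phi_j(t_2)\|^2\ge cN.
\]
By the triangle inequality,
\begin{equation}\label{sep}
\sum_{j=1}^N\|\phi_j'(t)-\phi_j(t)\|^2\ge cN\qquad\text{for }t=t_1\text{ or }t=t_2.
\end{equation}

\step{Step 7: Slater determinants.} We return to the original units, and let time start at $t_0$. We claim that $\sum_j\||\nabla|^s\phi_j\|^2=o(N)$, and likewise for $\phi_j'$. The inner part contains at most a fraction $\ell^{12}P^{-2}$ of $N$ particles, with momenta $\le C\ell^{22/3}$. Its contribution is $o(N)$ because $J\ge C_1s$. The shell has kinetic energy $o(N)$ by Step~3. Its momenta are bounded by a constant, by the proof of Lemma~\ref{tails} with $K=1$, in which the smooth external potential $\zeta V_\inn$ is treated as in Lemma~\ref{lin}. This proves the claim.

The Gram matrices $\mathcal G$ and $\mathcal G'$ of the two families are constant in time. They have norm at most $1/2$, and $\|\mathcal G-\mathcal G'\|\le C\eta$. Take orthonormal $w_1,\ldots,w_N\in C_c^\infty$, dilate them unitarily by a factor $\Lambda$, and consider
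\begin{equation}\label{purify}
\phi_j(t)+\sum_kw_k\big((1-\mathcal G)^{1/2}\big)_{kj}.
\end{equation}
Let $\Lambda\to\infty$ with $N$ fixed. Then $w_k\to0$ weakly, and all derivatives of $w_k$ tend to zero in $L^2$. So the functions \eqref{purify} become orthonormal. By Hardy's inequality, they solve \eqref{Hartree} up to an error that tends to zero in $H^1$.

Let $\varphi_j^0$ be the orthonormalization of \eqref{purify} at the initial time. The nonlinearity is locally Lipschitz in $H^1$, so $\varphi_j^t$ differs from \eqref{purify} by $o(1)$ as $\Lambda\to\infty$. Define $\varphi_j'^{\,t}$ in the same way. For large $\Lambda$, both families satisfy \eqref{ass} with $A=1$.

The corresponding projections satisfy $\|\omega^0-\omega'^{\,0}\|_{\HS}^2\le C\eta^2N\le P^Ch^{1/5}\to0$. Hence
\[
\Big|\Big\la\bigwedge\varphi_j^0,\bigwedge\varphi_j'^{\,0}\Big\ra\Big|^2\ge1-\tfrac12\|\omega^0-\omega'^{\,0}\|_{\HS}^2\to1.
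\]
By unitarity, $\|\gamma_{\psi^t}-\gamma_{\psi'^{\,t}}\|_{\tr}\to0$ uniformly in $t$.

On the other hand, consider the time in \eqref{sep}, and the block of $\omega^t-\omega'^{\,t}$ that maps the span of the $w_k$ to its complement. Since $1-\mathcal G\ge1/2$, this block gives
\[
\|\omega^t-\omega'^{\,t}\|_{\tr}\ge\|\omega^t-\omega'^{\,t}\|_{\HS}^2\ge\tfrac14\sum_j\|\phi_j'(t)-\phi_j(t)\|^2-o(1)\ge cN.
\]
Thus one of the two Slater determinants has the property stated in the theorem.
\end{proof}

\end{document}
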